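\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\C}{\mathscr{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}

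\title{The hair-trigger effect for nonlocal equations with arbitrary dispersal kernels and without the comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\partial_tu=\ka\, a*u-mu-u\,Gu$ on $\X$, where $a$ is an arbitrary probability density. We find the exact set $\Upsilon$ of velocities along which every nontrivial bounded solution persists. No moments, no positivity of $a$ near the origin and no comparison principle are required. For monotone equations, the hair-trigger effect holds in a moving frame if and only if its velocity belongs to $\Upsilon$. The same is proved for the spatial logistic equation beyond the monotone regime, under a condition which covers all positive definite competition kernels and, for even kernels, weakens the comparison condition by the optimal factor $2$. Linear instability of the positive equilibrium destroys the effect, but linear stability does not imply it.

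\textbf{Keywords:} hair-trigger effect, nonlocal diffusion, nonlocal competition, persistence, entropy inequality, Liouville theorem

\textbf{2010 Mathematics Subject Classification:} 35B40, 35K57, 47G20, 45G10
\end{abstract}

\section{Introduction}

The subject of this paper is the long-time behavior of nonnegative solutions to
\begin{equation}\label{eq:basic}
\frac{\partial u}{\partial t}=\ka\, a*u-mu-u\,Gu,\qquad x\in\X,\ t>0,
\end{equation}
with bounded initial data $u_0$. Here $d\geq1$, $\ka>m>0$, the kernel $0\leq a\in L^1(\X)$ has integral $1$, and $G$ acts on bounded functions. One may think of $u$ as the density of a population whose offspring appear at the rate $\ka$ and are displaced according to $a$. The natural mortality is $m$, and $Gu$ is the mortality due to competition. The main nonlocal example is the spatial logistic equation \cite{BP},
\begin{equation}\label{eq:log}
\frac{\partial u}{\partial t}=\ka\, a*u-mu-\ka^-u\,(a^-*u),
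\end{equation}
where $\ka^->0$ and $a^-$ is another probability density.

Let $\theta>0$ be the positive constant equilibrium. We say that the \emph{hair-trigger effect holds with velocity $v\in\X$} if, for all admissible $u_0\not\equiv0$, the function $u(\cdot+tv,t)$ converges to $\theta$ locally uniformly as $t\to\infty$. For local diffusion this is a classical property \cite{AW}. For nonlocal diffusion with a local reaction, see \cite{LPL,Alf}.

Nonlocal reactions were treated by Finkelshtein and Tkachov \cite{FT}. Their Theorem~2.5 gives the effect with the velocity $\mathfrak m=\ka\int za(z)\,dz$. It assumes the comparison principle, a strengthened form of it, a finite first moment of $a$, and a positive lower bound for $a$ near the origin. In their Theorem~2.7 the moment condition is replaced by an approximation hypothesis. For logistic $G$ and bounded $a$, under the same four assumptions, Finkelshtein, Kondratiev and Tkachov \cite{FKT} obtained convergence in the interior of a linearly expanding convex set. Such sets go back to \cite{Wei} and, for branching random walks, to \cite{Big}. For local reactions, the influence of asymmetry in $d=1$ is studied in \cite{XLR}, and the geometry of the set in the recent paper \cite{ADR}, where $a$ has an exponential moment and is positive near the origin.

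Less is known without the comparison principle, which for \eqref{eq:log} amounts to the inequality $(\ka-m)a^-\leq\ka a$. Conditions for stability of $\theta$ are given in \cite{FKMT}. In the presence of an additional local competition, persistence and stability for data which are periodic or bounded away from zero are studied in \cite{GGS}. Periodic patterns may bifurcate from $\theta$, see \cite{KT}. When the dispersal is given by the Laplacian, persistence behind the front was proved by Hamel and Ryzhik \cite{HR}, and the role of positive definite competition kernels was found in \cite{BNPR}. For such kernels, Pouchol \cite{Pou} proved global stability on bounded domains and left the case of the whole space open.

We improve the results of \cite{FT,FKT} in two directions. First, we remove all restrictions on $a$, together with the strengthened comparison condition, and we decide for \emph{every} velocity, including the critical ones, whether the effect holds. Second, we remove the comparison principle itself. Persistence needs no substitute for it beyond boundedness of the solution. For \eqref{eq:log} we prove boundedness and convergence to $\theta$ under condition \eqref{H6} below. In particular, this answers the counterpart of Pouchol's question for nonlocal dispersal. It is natural to expect that the effect holds whenever $\theta$ is linearly stable. We show that this is false.

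We do not use Weinberger's recursion. Persistence follows from an alternative along space-time paths: at each step either the local mass doubles, or the competition is noticeable, and then there is already a definite amount of mass nearby. The growth rate comes from Cram\'er's theorem, as for branching random walks. Convergence for \eqref{eq:log} rests on Volterra's function $u-1-\ln u$, which was used in \cite{Pou}, and on its localization to entire solutions, as in \cite{GS}. The new ingredient is the identity \eqref{eq:identity}, which lets dispersal absorb competition that is not positive definite.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:pers} deals with persistence, and Section~\ref{sec:entropy} with the entropy inequality and global bounds. The hair-trigger effect is proved in Section~\ref{sec:ht}, and the counterexamples are constructed in Section~\ref{sec:sharp}.

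\section{Assumptions and main results}\label{sec:results}

Let $E$ be one of the spaces $C_{ub}(\X)$, $C_b(\X)$, $L^\infty(\X)$, and let $E_r^+=\{f\in E:0\leq f\leq r\}$. A solution is a function $u\in C([0,\infty);E)\cap C^1((0,\infty);E)$ which satisfies the equation. For $E=L^\infty(\X)$, inequalities hold almost everywhere, and suprema and infima in $x$ are essential. The notation $u_0\not\equiv0$ means that $u_0>0$ on a set of positive measure. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$.

Throughout the paper,
\begin{equation}\label{H1}\tag{H1}
m>0,\qquad \beta:=\ka-m>0.
\end{equation}
We set $J:=\ka a$ and $Hf:=J*f-mf-f\,Gf$, and define
\begin{equation*}
\Lambda(\lambda):=\int_\X J(z)(e^{\lambda\cdot z}-1)\,dz\in(-\ka,\infty],\qquad
I(v):=\sup_{\lambda\in\X}\bigl(\lambda\cdot v-\Lambda(\lambda)\bigr),
\end{equation*}
\begin{equation}\label{eq:Ups}
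\Upsilon:=\{v\in\X: I(v)<\beta\}.
\end{equation}
The set $\Upsilon$ is always nonempty, open and convex (Lemma~\ref{lem:Ups}).

For persistence we only need that, for some $M,g>0$,
\begin{gather}
G0=0,\qquad 0\leq Gf\leq g,\quad f\in E_M^+;\label{H2}\tag{H2}\\
\begin{gathered}
\textit{on $E_M^+$, the map $G$ commutes with translations and is}\\
\textit{sequentially continuous for the locally uniform convergence.}
\end{gathered}\label{H3}\tag{H3}
\end{gather}

\begin{thm}\label{thm:pers}
Let \eqref{H1}--\eqref{H3} hold. There exists $\eps_*>0$ such that every solution to \eqref{eq:basic} with $0\leq u\leq M$ has the following properties.
\begin{enumerate}
\item If $u_0\not\equiv0$, then, for each compact $\C\subset\Upsilon$,
\[
\liminf_{t\to\infty}\,\inf_{x\in t\C}u(x,t)\geq\eps_*.
\]
\item If $u_0$ has compact support and $v\notin\Upsilon$, then $u(\cdot+tv,t)\to0$ locally uniformly as $t\to\infty$.
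\end{enumerate}
\end{thm}

The monotone case is described by two more assumptions:
\begin{gather}
\begin{gathered}
\textit{$G$ is Lipschitz on $E_\theta^+$,}\qquad Gf\leq G\theta=\beta,\quad f\in E_\theta^+,\\
Gr<\beta\ \textit{ for constants } r\in(0,\theta);
\end{gathered}\label{H4}\tag{H4}\\
\textit{for some $\mu>0$, the map $f\mapsto Hf+\mu f$ preserves order on $E_\theta^+$.}\label{H5}\tag{H5}
\end{gather}
With $M=\theta$, conditions \eqref{H1}--\eqref{H5} are (A1)--(A4) and (A6)--(A8) of \cite{FT}. Under them, each $u_0\in E_\theta^+$ generates a unique solution, and it stays in $E_\theta^+$ \cite[Proposition~4.3]{FT}. The remaining assumptions (A5) and (A9)--(A11) of \cite{FT} are not needed.

\begin{thm}\label{thm:mono}
Let \eqref{H1}--\eqref{H5} hold with $M=\theta$, and let $u_0\in E_\theta^+$, $u_0\not\equiv0$. Then, for each compact $\C\subset\Upsilon$,
\begin{equation}\label{eq:conv}
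\lim_{t\to\infty}\,\sup_{x\in t\C}|u(x,t)-\theta|=0.
\end{equation}
\end{thm}

We turn to \eqref{eq:log}, where $\theta=\beta/\ka^-$. Each $0\leq u_0\in E$ generates a unique global solution, and $0\leq u(\cdot,t)\leq e^{\beta t}\|u_0\|_\infty$, cf.~\cite[Section~3]{FT}. Conditions \eqref{H2}--\eqref{H3} hold for every $M$. We replace monotonicity by the following assumption:
\begin{equation}\label{H6}\tag{H6}
\begin{gathered}
\textit{there is an even measurable function $b$ such that}\\
0\leq b(z)\leq\frac\ka2\Bigl(\sqrt{a(z)}+\sqrt{a(-z)}\Bigr)^2,\qquad
\hat b(\xi)\leq\beta\re\widehat{a^-}(\xi),\qquad z,\xi\in\X.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:log}
Let \eqref{H1} and \eqref{H6} hold, and let $0\leq u_0\in E$, $u_0\not\equiv0$. Then the solution to \eqref{eq:log} is bounded on $\X\times[0,\infty)$ and satisfies \eqref{eq:conv} for each compact $\C\subset\Upsilon$.
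\end{thm}

Note that $u_0\leq\theta$ is not required here. Since $\Upsilon$ is open and $I(0)=-\inf\Lambda$, the three theorems give a criterion.

\begin{cor}\label{cor:iff}
In the setting of either Theorem~\ref{thm:mono} or Theorem~\ref{thm:log}, the hair-trigger effect holds with velocity $v$ if and only if $v\in\Upsilon$. In particular, it holds in the fixed frame if and only if
\[
\inf_{\lambda\in\X}\ \ka\int_\X a(z)e^{\lambda\cdot z}\,dz>m.
\]
\end{cor}

\begin{rem}
If $a$ has a first moment, then $\Lambda(\lambda)\geq\lambda\cdot\mathfrak m$, so $I(\mathfrak m)=0$. Thus Theorem~\ref{thm:mono} contains \cite[Theorem~2.5]{FT}. If $a$ is even, then $0\in\Upsilon$.
\end{rem}

For the linearization of \eqref{eq:log} at $\theta$, the mode $e^{i\xi\cdot x}$ decays at the rate
\[
\sigma(\xi):=\ka\bigl(1-\re\hat a(\xi)\bigr)+\beta\re\widehat{a^-}(\xi).
\]

\begin{thm}\label{thm:sharp}
Consider \eqref{eq:log} under \eqref{H1}.
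\begin{enumerate}
\item If $\sigma(\xi)<0$ for some $\xi$, then the hair-trigger effect fails with every velocity, already for a continuous $u_0$ with $0<u_0<\theta$.
\item If $\re\widehat{a^-}$ takes a negative value, then the effect fails for some even $a$. For each $c>2$, it fails for some even $a,a^-$ with $\beta a^-\leq c\ka a$.
\item For $\ka=2$ and $m=\ka^-=1$, there are even $a,a^-$ such that $\inf_\xi\sigma(\xi)>0$ and \eqref{eq:log} has a positive nonconstant periodic stationary solution.
\end{enumerate}
\end{thm}

Thus the constant in \eqref{H6} cannot be increased, and linear stability is not a criterion. We do not claim that \eqref{H6} is necessary for each individual pair of kernels.

\subsection*{Examples}

\begin{exmp}[\bf Heavy and one-sided tails]
If $\int a(z)e^{\lambda\cdot z}dz=\infty$ for all $\lambda\neq0$, then $\Upsilon=\X$, however asymmetric $a$ is. If $d=1$ and $a(z)=z^{-2}\1_{z>1}$, then $\Upsilon=(v_*,\infty)$ with $v_*>0$. This kernel has no mean and vanishes near the origin, so neither theorem of \cite{FT} applies to it.
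\end{exmp}

\begin{exmp}[\bf Positive definite competition]
If $\re\widehat{a^-}\geq0$, as for Gaussian, Laplace or Cauchy kernels, then \eqref{H6} holds with $b=0$ for every $a$. By Theorem~\ref{thm:sharp}, these are exactly the competition kernels for which the effect holds for all even $a$.
\end{exmp}

\begin{exmp}[\bf Competition dominated by dispersal]
Taking for $b$ the even part of $\beta a^-$, we see that \eqref{H6} holds if
\[
\beta\bigl(a^-(z)+a^-(-z)\bigr)\leq\ka\Bigl(\sqrt{a(z)}+\sqrt{a(-z)}\Bigr)^2.
\]
This follows from the comparison condition $\beta a^-\leq\ka a$. For even kernels it reads $\beta a^-\leq2\ka a$, and the factor $2$ is optimal.
\end{exmp}

\section{Persistence}\label{sec:pers}

Let $\K$ be the convex cone generated by $\supp J$. Let $X_t$ be the compound Poisson process whose law at time $t$ is $e^{-\ka t}\sum_{n\geq0}\frac{t^n}{n!}J^{*n}$, so that $\mathbb E e^{\lambda\cdot X_t}=e^{t\Lambda(\lambda)}$. We use the lower bound in Cram\'er's theorem, which needs no moment assumptions \cite[Corollary~6.1.6]{DZ}: for each open $O\subset\X$,
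\begin{equation}\label{eq:cramer}
\liminf_{n\to\infty}\frac1n\ln\Prob(X_n\in nO)\geq-\inf_OI.
\end{equation}

\begin{lem}\label{lem:Ups}
The set $\Upsilon$ is nonempty, open and convex. If $I(v)\leq\beta$, then $v\in\inter\K$ and the supremum defining $I(v)$ is attained.
\end{lem}
\begin{proof}
The function $\Lambda$ is convex and, by Fatou's lemma, lower semicontinuous. Hence $I$ is convex and, by convex duality, $\inf I=-\Lambda(0)=0$.

If $v\notin\inter\K$, there is $\xi\neq0$ with $\xi\cdot z\leq0\leq\xi\cdot v$ for all $z\in\K$. Since hyperplanes are null sets, $\Lambda(s\xi)\to-\ka$ as $s\to\infty$. Therefore $I(v)\geq\ka>\beta$.

Let $v\in\inter\K$, and let $\lambda_n=s_n\xi_n$ with $s_n\to\infty$ and $\xi_n\to\xi$, $|\xi|=1$. If $\xi\cdot z>0$ for some $z\in\supp J$, then $\Lambda(\lambda_n)$ grows at least exponentially in $s_n$. Otherwise $\xi\cdot v<0$. In both cases $\lambda_n\cdot v-\Lambda(\lambda_n)\to-\infty$, so the supremum is attained. Thus $I$ is finite, and hence continuous, on $\inter\K$.
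\end{proof}

Set $J_N:=\min\{J,N\}\1_{B_N}$ and
\[
\pi_{t,N}:=\sum_{n=2}^N\frac{t^n}{n!}J_N^{*n},\qquad
\pi_t:=\sum_{n=2}^\infty\frac{t^n}{n!}J^{*n},\qquad t>0.
\]
The functions $\pi_{t,N}$ are continuous and increase everywhere to $\pi_t$. So $\pi_t$ is lower semicontinuous, and it is nondecreasing in $t$. The set $S:=\{\pi_t>0\}$ is open, nonempty and independent of $t$, and $\pi_t$ has a positive infimum on each compact subset of $S$. The next lemma holds for any nonzero $0\leq J\in L^1(\X)$.

\begin{lem}\label{lem:S}
The set $S$ contains arbitrarily large balls. If $\C\subset\inter\K$ is compact and $R>0$, then $t\C+\overline{B_R}\subset S$ for all large $t$.
\end{lem}
\begin{proof}
If $n\geq2$ and $J^{*n}(x)>0$, then $J^{*n}>0$ near $x$. It follows that $S+S\subset S$ and $S+\supp J\subset S$. In particular, $B_r(x)\subset S$ implies $B_{nr}(nx)\subset S$.

By compactness, $\C$ lies in the interior of a cone $\K'$ generated by finitely many points $z_i\in\supp J$. Every point of $\K'$ is within $D=\sum|z_i|$ of a combination of the $z_i$ with nonnegative integer coefficients. If $B_{D+1}(x_*)\subset S$, we get $x_*+\K'\subset S$. Finally, $t\C+\overline{B_R}-x_*\subset\K'$ for large $t$.
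\end{proof}

\begin{lem}\label{lem:steps}
For each compact $\C\subset\Upsilon$ there are $\delta,\tau>0$, $N\in\N$ and $z_1,\dots,z_l\in\X$ such that the convex hull $\Pol$ of the points $z_i/\tau$ satisfies $\C\subset\Pol\subset\Upsilon$, and
\[
e^{-(m+\delta)\tau}\pi_{\tau,N}\geq 2/|B_1|\quad\text{on }B_2(z_i),\qquad 1\leq i\leq l.
\]
\end{lem}
\begin{proof}
Choose $v_1,\dots,v_l\in\Upsilon$ whose convex hull contains $\C$ in its interior. Choose $\eta>0$ so that the hull still contains $\C$ and lies in $\Upsilon$ when each $v_i$ is moved by at most $2\eta$. Take $\delta>0$ with $I(v_i)<\beta-3\delta$ for all $i$.

By \eqref{eq:cramer}, $\Prob(X_n\in B_{\eta n}(nv_i))\geq e^{-(\beta-3\delta)n}$ for large $n$. This ball is covered by $O(n^d)$ unit balls. Hence, for large $n$, there is $y_i$ with
\[
|y_i-nv_i|\leq\eta n+1,\qquad \Prob(X_n\in B_1(y_i))\geq e^{-(\beta-2\delta)n}.
\]
Fix $x_*$ and $c>0$ with $\pi_1\geq c$ on $\overline{B_3(x_*)}$. The binomial formula gives $\pi_{n+1}(z)\geq e^{\ka n}\,\mathbb E\,\pi_1(z-X_n)$. Thus $\pi_{n+1}\geq ce^{(m+2\delta)n}$ on $\overline{B_2(z_i)}$, where $z_i:=y_i+x_*$. Let $\tau:=n+1$ with $n$ large. Then $|z_i/\tau-v_i|\leq2\eta$, and $e^{-(m+\delta)\tau}\pi_\tau>2/|B_1|$ on these closed balls. By monotone convergence and compactness, $\pi_\tau$ can be replaced by some $\pi_{\tau,N}$.
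\end{proof}

For the rest of the section, $u$ is a solution as in Theorem~\ref{thm:pers}, and
\[
w(x,t):=\int_{B_1(x)}u(y,t)\,dy.
\]

\begin{lem}\label{lem:duhamel}
If $Gu\leq c$ on $B_{N^2+1}(x)\times[t,t+s]$, then
\begin{equation}\label{eq:duh}
u(x',t+s)\geq e^{-(m+c)s}\,w(x,t)\inf_{B_1(x'-x)}\pi_{s,N},\qquad x'\in\X.
\end{equation}
Without any condition on $Gu$, the same holds with $g$ and $\pi_s$ in place of $c$ and $\pi_{s,N}$.
\end{lem}
\begin{proof}
Let $f=\1_{B_1(x)}u(\cdot,t)$ and $V(r)=e^{(m+c)r}u(\cdot,t+r)$, $0\leq r\leq s$. On $B_{N^2+1}(x)$ we have $V(r)\geq f+\int_0^rJ_N*V(r')\,dr'$. Induction on $n\leq N$ gives $V(r)\geq\sum_{j\leq n}\frac{r^j}{j!}J_N^{*j}*f$ on all of $\X$, because the right-hand side vanishes outside that ball. This implies \eqref{eq:duh}. For $c=g$ we may first let $N\to\infty$.
\end{proof}

\begin{lem}\label{lem:small}
For all $\delta,R>0$ there are $T,R',\eps>0$, independent of $u$, with the following property. If $t\geq T$ and $w\leq\eps$ on $B_{R'}(x)\times[t-T,t]$, then $Gu(\cdot,t)\leq\delta$ on $B_R(x)$.
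\end{lem}
\begin{proof}
By \eqref{H2}--\eqref{H3} and an argument by contradiction, there are $\rho,R_1>0$ such that $f\in E_M^+$ and $f\leq\rho$ on $B_{R_1}(x)$ imply $Gf\leq\delta$ on $B_R(x)$. Since $\partial_tu\leq J*u-mu$, for every $n\in\N$,
\[
u(y,t)\leq Me^{-mT}+\frac Mm\|J-J_n\|_1+\frac nm\sup_{t-T\leq s\leq t}\int_{B_n(y)}u(y',s)\,dy'.
\]
Choose $T$ and $n$ large, put $R'=R_1+n+2$, and take $\eps$ small. Then $u(\cdot,t)\leq\rho$ on $B_{R_1}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pers}]
\emph{Step 1: growth along paths.} Given $\C$, take $\delta,\tau,N,z_i,\Pol$ from Lemma~\ref{lem:steps}. Take $T,R',\eps$ from Lemma~\ref{lem:small} with $R=N^2+1$. Consider any path
\[
x_n=x_0+z_{i_1}+\dots+z_{i_n},\qquad t_n=t_0+n\tau,\qquad t_0\geq T,
\]
and put $w_n=w(x_n,t_n)$, $c_0=e^{-g\tau}$. By Lemmas~\ref{lem:steps} and~\ref{lem:duhamel}, we always have
\begin{equation}\label{eq:always}
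u(\cdot,t_{n+1})\geq c_0w_n/|B_1|\ \text{ on }B_1(x_{n+1}),\qquad w_{n+1}\geq c_0w_n.
\end{equation}
Moreover, $w_{n+1}\geq2w_n$ if $Gu\leq\delta$ on $B_R(x_n)\times[t_n,t_{n+1}]$.

If the last condition fails, Lemma~\ref{lem:small} gives $y\in B_{R'}(x_n)$ and $s\in[t_n-T,t_{n+1}]$ with $w(y,s)>\eps$. By Lemmas~\ref{lem:Ups} and~\ref{lem:S}, we can fix $j\geq2$ with $j\tau\Pol+\overline{B_{R'+2}}\subset S$. We have $x_{n+j}-x_n\in j\tau\Pol$ and $\tau\leq t_{n+j}-s\leq j\tau+T$. So the second part of Lemma~\ref{lem:duhamel} gives $w_{n+j}\geq\eps_1$, where $\eps_1>0$ does not depend on $n$, on the path or on $u$. Thus, for each $n$,
\[
w_{n+1}\geq2w_n\qquad\text{or}\qquad w_{n+j}\geq\eps_1.
\]
We deduce that
\begin{equation}\label{eq:path}
w_n\geq c_0^j\min\{\eps_1,\,2^{n-j}w_0\},\qquad n\geq j.
\end{equation}
Indeed, let $i\leq n-j$ be the last index at which the doubling fails. Then $w_{i+j}\geq\eps_1$, and all later steps up to $n$, except at most $j$, are doubling ones. If there is no such $i$, the first $n-j$ steps are doubling ones. To the remaining steps we apply \eqref{eq:always}.

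\emph{Step 2: a lower bound on $t\C$.} Choose $x_0$ with $w(x_0,0)>0$, and put $t_0=T$. Then $w_0\geq e^{-(m+g)T}w(x_0,0)>0$. Let $D=|x_0|+1+\sum|z_i|$, and fix $s_0>0$ such that $s\Pol+\overline{B_D}\subset S$ for all $s\geq s_0$.

For large $t$, choose $n$ with $s_0\leq t-t_n<s_0+\tau$. If $x=tv$ with $v\in\C$, then $n\tau v=\sum\nu_iz_i$ with $\nu_i\geq0$ and $\sum\nu_i=n$. Round the $\nu_i$ to neighboring integers with the same sum. This gives a path with
\[
B_1(x-x_n)\subset(t-n\tau)\Pol+\overline{B_D}.
\]
The sets on the right lie in a fixed compact subset of $S$. Lemma~\ref{lem:duhamel} and \eqref{eq:path} show that $\liminf_{t\to\infty}\inf_{t\C}u(\cdot,t)>0$.

\emph{Step 3: uniformity.} Now let $z_1,\tau,j,c_0,\eps_1$ be the objects of Step~1 for one fixed compact set. Let $\C\subset\Upsilon$ be any compact set, and let $\C'\subset\Upsilon$ be a compact neighborhood of it. By Step~2, $u\geq c>0$ on $t\C'$ for large $t$. Fix $n\geq j$ with $2^{n-j}c|B_1|\geq\eps_1$.

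For $x\in t\C$, start a path with all steps equal to $z_1$ at $x_0=x-(n+1)z_1$, $t_0=t-(n+1)\tau$. For large $t$ we have $B_1(x_0)\subset t_0\C'$, uniformly in $x$. By \eqref{eq:path} and \eqref{eq:always}, $u(\cdot,t)\geq\eps_*:=c_0^{j+1}\eps_1/|B_1|$ on $B_1(x)$. This proves the first assertion.

\emph{Step 4: extinction.} Let $v\notin\Upsilon$. There is $\lambda$ with $\lambda\cdot v-\Lambda(\lambda)\geq\beta$; for $I(v)=\beta$ this follows from Lemma~\ref{lem:Ups}. Let $\mu_t(dx)=e^{\lambda\cdot x-t\Lambda(\lambda)}\Prob(X_t\in dx)$. Duhamel's formula gives $u(x,t)\leq e^{\beta t}\,\mathbb E\,u_0(x-X_t)$. So, for a compact $K$ and $K'=K-\supp u_0$,
\[
\sup_{x\in K}u(x+tv,t)\leq Me^{\beta t}\,\Prob(X_t\in tv+K')\leq C\mu_t(tv+K')\leq C\int|\hat\chi|\,|\hat\mu_t|\,d\xi,
\]
where $\chi\geq\1_{K'}$ is a multiple of a Gaussian. For $\xi\neq0$,
\[
|\hat\mu_t(\xi)|=\exp\Bigl(-t\int J(z)e^{\lambda\cdot z}(1-\cos\xi\cdot z)\,dz\Bigr)\to0.
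\]
Dominated convergence completes the proof.
\end{proof}

\section{Entropy inequality and global bounds}\label{sec:entropy}

In this section we consider \eqref{eq:log} under \eqref{H1} and \eqref{H6}. Dividing $u$ by $\theta$, we may assume that $\theta=1$. Then
\[
Hf=J*f-mf-f\,(k*f),\qquad k:=\beta a^-.
\]
Let $k_0(z):=\frac12(k(z)+k(-z))-b(z)$, so that $\hat k_0\geq0$. Write $J=J_1+J_2$, where
\[
J_1(z):=\frac{2b(z)}{\bigl(\sqrt{J(z)}+\sqrt{J(-z)}\bigr)^2}\,J(z),\qquad \frac00:=0.
\]
Then $J_1,J_2\geq0$ and $2b(z)=\bigl(\sqrt{J_1(z)}+\sqrt{J_1(-z)}\bigr)^2$. Hence $\int J_1\leq\hat b(0)\leq\beta$, and
\begin{equation}\label{eq:J2}
\int J_2\geq m>0.
\end{equation}

Let $h(s):=s-1-\ln s\geq0$. For $p,q>0$ and $\alpha,\gamma\geq0$, expanding both sides shows that
\begin{equation}\label{eq:identity}
\begin{gathered}
\alpha^2h\Bigl(\frac qp\Bigr)+\gamma^2h\Bigl(\frac pq\Bigr)+(\alpha+\gamma)^2(p-1)(q-1)
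=\Sigma+(\alpha^2-\gamma^2)\bigl(h(q)-h(p)\bigr),\\
\Sigma:=\frac{\bigl(\alpha q(p-1)+\gamma p(q-1)\bigr)^2}{pq}\geq0.
\end{gathered}
\end{equation}
We also need the inequalities
\begin{equation}\label{eq:elem}
s\leq2h(s)+2,\qquad (p-1)(q-1)\geq-4\bigl(h(p)+h(q)\bigr).
\end{equation}
The second one holds because $h(s)\geq(s-1)^2/8$ for $s\leq2$ and $h(s)\geq(s-1)/4$ for $s\geq2$.

For $R\geq1$ and $y\in\X$, put
\[
\psi(x):=e^{-|x-y|/R},\qquad \Psi(x,x'):=\min\{\psi(x),\psi(x')\},\qquad
\|f\|_R:=\sup_{y}\int\psi|f|\,dx.
\]
Double integrals are taken in $(x,x')$, and the kernels in them are evaluated at $x-x'$. The symbol $\eps_R$ denotes quantities which depend only on $R$ and on the kernels and tend to $0$ as $R\to\infty$. Since $|\psi(x)-\psi(x')|\leq\min\{1,|x-x'|/R\}(\psi(x)+\psi(x'))$, for $0\leq j\in L^1(\X)$ and bounded $f\geq0$ we have
\begin{equation}\label{eq:comm}
\iint j\,|\psi(x)-\psi(x')|\bigl(f(x)+f(x')\bigr)
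\leq4\|f\|_R\int j(z)\min\Bigl\{1,\frac{|z|}R\Bigr\}dz=\eps_R\|f\|_R.
\end{equation}

\begin{prop}\label{prop:entropy}
Let $0<\inf U\leq\sup U<\infty$. Write $p=U(x)$, $q=U(x')$, and define $\Sigma$ by \eqref{eq:identity} with $\alpha^2=J_1(x-x')$, $\gamma^2=J_1(x'-x)$. Then $\mathcal E(U):=\int\psi\,(1-1/U)\,HU\,dx$ satisfies
\begin{align}
\mathcal E(U)&\leq\eps_R\|h(U)\|_R-\iint\psi(x)\,k\,(p-1)(q-1),\label{eq:entA}\\
\mathcal E(U)&\leq\eps_R\|h(U)\|_R-\iint\Bigl(\psi(x)J_2\,h(q/p)+\tfrac12\Psi\Sigma\Bigr)\notag\\
&\qquad-\iint(\psi(x)-\Psi)\,k\,\bigl[(p-1)(q-1)\bigr]_+.\label{eq:entB}
\end{align}
\end{prop}
\begin{proof}
For $0\leq j\in L^1(\X)$ we have $\iint j\,\bigl(\psi(x')h(q)-\psi(x)h(p)\bigr)=0$. So, by \eqref{eq:comm}, any weight $\Theta(x,x')$ which lies between $\psi(x)$ and $\psi(x')$ satisfies
\begin{equation}\label{eq:gauge}
\Bigl|\iint\Theta\, j\,\bigl(h(q)-h(p)\bigr)\Bigr|\leq\eps_R\|h(U)\|_R.
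\end{equation}
Next, $HU(x)=\int\bigl(J\,(q-p)-k\,p(q-1)\bigr)dx'$ and
\[
(1-1/p)(q-p)=h(q)-h(p)-h(q/p).
\]
Therefore $\mathcal E(U)\leq\eps_R\|h(U)\|_R-Q$, where
\[
Q:=\iint\psi(x)\bigl(J\,h(q/p)+k\,(p-1)(q-1)\bigr).
\]
This proves \eqref{eq:entA}. Since $\Psi\leq\psi(x)$ and $\Psi$ is symmetric,
\begin{align*}
Q\geq{}&\iint\psi(x)J_2\,h(q/p)+\iint\Psi\bigl(J_1h(q/p)+b\,(p-1)(q-1)\bigr)\\
&+\iint\Psi\,k_0\,(p-1)(q-1)+\iint(\psi(x)-\Psi)\,k\,(p-1)(q-1).
\end{align*}
Symmetrize the second integral in $x,x'$ and use \eqref{eq:identity}. It equals
\[
\frac12\iint\Psi\Sigma+\iint\Psi J_1\bigl(h(q)-h(p)\bigr),
\]
and \eqref{eq:gauge} applies to the last term. The third integral equals
\[
\int_0^1\int f_s\,(k_0*f_s)\,dx\,ds,\qquad f_s:=(U-1)\1_{\psi>s},
\]
which is nonnegative by Plancherel's theorem. In the fourth integral, the negative part of the integrand contributes at most $\eps_R\|h(U)\|_R$, by \eqref{eq:elem} and \eqref{eq:comm}. This gives \eqref{eq:entB}.
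\end{proof}

\begin{prop}\label{prop:bounded}
Every solution to \eqref{eq:log} with $0\leq u_0\in E$ is bounded on $\X\times[0,\infty)$.
\end{prop}
\begin{proof}
It suffices to bound the integrals of $u(\cdot,t)$ over balls of some fixed radius, uniformly in $t$ and in the center. Indeed, take $N$ with $\|J-J_N\|_1\leq m/2$. Such a bound gives $J_N*u\leq C$, and so
\[
\partial_tu\leq C+\tfrac m2\|u(\cdot,t)\|_\infty-mu.
\]
On every finite time interval this implies $u\leq\max\{\|u_0\|_\infty,2C/m\}$.

\emph{Case 1: $k_0\neq0$.} We use local averages, as in \cite{HR}. Choose $\rho>0$ such that $\int_{|\xi|\leq1/\rho}\hat k_0>0$. Let $f=\1_{B_\rho(y)}u(\cdot,t)$ and $W(y,t)=\int f$. Then $|\hat f(\xi)|\geq W\cos1$ for $|\xi|\leq1/\rho$. Hence, for some $c>0$,
\[
\int_{B_\rho(y)}u\,(k*u)\geq\int f\,(k*f)\geq\int f\,(k_0*f)\geq cW^2.
\]
Thus $\partial_tW\leq J*W-cW^2$, and $W\leq\max\{\sup W(\cdot,0),\ka/c\}$.

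\emph{Case 2: $k_0=0$.} Let $U=u+\eps$ with $0<\eps\leq1$, and set
\[
Z_y(t):=\int\psi\,h(U(x,t))\,dx,\qquad Z(t):=\sup_yZ_y(t).
\]
Below, $c,C,\delta$ are positive constants independent of $R,\eps,y$ and of time, while $C_*$ may depend on $R$ and $\eps$. With $p=U(x,t)$ and $q=U(x',t)$, define
\[
\D(x,t):=\int\Bigl(J_2\,h(q/p)+\tfrac18k\,pq\,\1_{p,q\geq2}\Bigr)dx'.
\]
If $p,q\geq2$, then $(p-1)(q-1)\geq pq/4$ and $\Sigma\geq b\,pq/2\geq k\,pq/4$, because $k\leq2b$ in the present case. So \eqref{eq:entB} gives $\mathcal E(U)\leq\eps_RZ-\int\psi\D$. Further, $Hu-HU=\eps\bigl(k*u+\beta(U-1)\bigr)$, whence
\[
(1-1/U)(Hu-HU)\leq\eps(k*U+\beta U)+\beta.
\]
Using \eqref{eq:elem}, we arrive at
\begin{equation}\label{eq:Z}
Z_y'(t)\leq-\int\psi\D\,dx+(\eps_R+4\beta\eps)Z(t)+C_*.
\end{equation}

We claim that $f:=(U-2)_+$ satisfies, for some $\delta\in(0,1)$ and all $s\geq0$,
\begin{equation}\label{eq:claim}
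\delta\int\psi f(x,s)\,dx\leq\int_s^{s+2}\!\!\int\psi\D\,dx\,dt+C_*.
\end{equation}
Where $U>2$, we have $\partial_tf=Hu$ and $u\,(k*u)\leq2\beta U+8\D$. Where $U\leq2$, we have $\partial_tf=0$ for almost all $t$, and $J_2*f\leq2\int J_2\,(q/p)\,dx'\leq4\D+4\ka$. Thus, almost everywhere,
\[
\partial_tf\geq J_3*f-(m+2\beta)f-C(\D+1),
\]
where $J_3\leq J_2$ is a fixed nonnegative, nonzero kernel with compact support. It exists by \eqref{eq:J2}. Let $P_t$ be the positive semigroup generated by $\phi\mapsto J_3*\phi-(m+2\beta)\phi$. Then, for $t\geq s$,
\[
f(\cdot,t)\geq P_{t-s}f(\cdot,s)-e(\cdot,t),\qquad e(\cdot,t):=C\int_s^tP_{t-r}\bigl(\D(\cdot,r)+1\bigr)dr.
\]
Since $\psi(x+z)\leq e^{|z|}\psi(x)$, for $t\leq s+2$ we have $\int\psi\,e(\cdot,t)\leq C\int_s^{s+2}\!\int\psi(\D+1)$.

Fix $\rho$ with $\int_{B_\rho}k>0$. By Lemma~\ref{lem:S} for $J_3$, there is $x_*$ such that $P_t\phi\geq c\,\1_{B_{2\rho}(x_*)}*\phi$ for all $\phi\geq0$ and $1\leq t\leq2$. Put $F:=c\,\1_{B_\rho(x_*)}*f(\cdot,s)$. For $|x-x'|<\rho$ and $s+1\leq t\leq s+2$, the function $P_{t-s}f(\cdot,s)$ is at least $F(x)$ at both $x$ and $x'$. Hence
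\begin{align*}
F(x)&\leq\min\{f(x,t),f(x',t)\}+e(x,t)+e(x',t)\\
&\leq pq\,\1_{p,q\geq2}+e(x,t)+e(x',t).
\end{align*}
Multiply by $\psi(x)k(x-x')$ and integrate over these $x,x',t$. We obtain $\int\psi F\leq C\int_s^{s+2}\!\int\psi(\D+1)$. As $\int\psi F\geq c\int\psi f(\cdot,s)$, this proves \eqref{eq:claim}.

Now $h(U)\leq f+1+\ln(1/\eps)$ and $U\leq2h(U)+2$. Also, $\partial_tu\leq J*u$ gives $\|u(\cdot,t)\|_R\leq e^{2\ka}\|u(\cdot,s)\|_R$ for $s\leq t\leq s+2$. So $Z(t)\leq CZ(s)+C_*$ for these $t$. Integrating \eqref{eq:Z}, using \eqref{eq:claim} and taking the supremum in $y$, we get
\[
Z(s+2)\leq\bigl(1-\delta+C(\eps_R+\eps)\bigr)Z(s)+C_*.
\]
For large $R$ and small $\eps$, the factor is less than $1$. Hence $Z$, and with it $\|u(\cdot,t)\|_R$, is bounded in time.
\end{proof}

\begin{rem}
Case~1 also works, without \eqref{H6}, whenever $a^-$ is bounded below by a positive constant near the origin. For such $a^-$, Theorem~\ref{thm:pers} therefore applies to every nonnegative solution of \eqref{eq:log}, with $M=\sup u$, even if $\theta$ is unstable.
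\end{rem}

\section{The hair-trigger effect: proofs of Theorems~\ref{thm:mono} and~\ref{thm:log}}\label{sec:ht}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $\ell$ be the infimum of $\liminf_{t\to\infty}\inf_{t\C}u(\cdot,t)$ over all compact $\C\subset\Upsilon$. By Theorem~\ref{thm:pers}, $\ell\geq\eps_*$. Suppose that $\ell<\theta$, and fix $r\in(0,\ell)$ and $\eps,T>0$.

Take continuous functions $\chi_R$ with $\1_{B_{R/2}}\leq\chi_R\leq\1_{B_R}$. By \eqref{H3}, for some $R$,
\[
H(r\chi_R)+\mu r\chi_R\geq Hr+\mu r-\eps\quad\text{on }B_1.
\]
Let $\C\subset\Upsilon$ be compact, and let $\C'\subset\Upsilon$ be a compact neighborhood of it. For large $t$, all $x\in t\C$ and all $s\in[t-T,t]$, we have $B_R(x)\subset s\C'$. Consequently, $u(\cdot,s)\geq r\chi_R(\cdot-x)$ when $t$ is large. By \eqref{H5} and translation invariance, $\partial_su+\mu u\geq Hr+\mu r-\eps$ on $B_1(x)\times[t-T,t]$. Integration in $s$ gives
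\[
\ell\geq(1-e^{-\mu T})\Bigl(r+\frac{Hr-\eps}{\mu}\Bigr).
\]
Letting $T\to\infty$, $\eps\to0$ and $r\to\ell$, we get $H\ell\leq0$. But $H\ell=\ell(\beta-G\ell)>0$ by \eqref{H4}. Therefore $\ell=\theta$, and \eqref{eq:conv} follows since $u\leq\theta$.
\end{proof}

For \eqref{eq:log} we keep the notation of Section~\ref{sec:entropy}, in particular $\theta=1$, and start with a Liouville theorem.

\begin{prop}\label{prop:liouville}
Let \eqref{H1} and \eqref{H6} hold. If a continuous function $U$ solves $\partial_tU=HU$ on $\X\times\R$ and $0<\inf U\leq\sup U<\infty$, then $U\equiv1$.
\end{prop}
\begin{proof}
Here the constants may depend on the bounds for $U$, but not on $R,y,t$. The functions $h(U)$ and $(U-1)^2$ are comparable, and $h(q/p)\geq c(p-q)^2$. Put
\[
Z_y(t)=\int\psi\,h(U(x,t))\,dx,\qquad \overline Z=\sup_{y,t}Z_y(t)<\infty,\qquad f=\sqrt\psi\,(U-1).
\]
Then $Z_y'=\mathcal E(U)$. The number $\sqrt{\psi(x)\psi(x')}$ lies between $\psi(x)$ and $\psi(x')$. So \eqref{eq:comm} turns \eqref{eq:entA} and \eqref{eq:entB} into
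\begin{align*}
Z_y'&\leq-\int f\,(k*f)+C\eps_R\overline Z,\\
Z_y'&\leq-c\iint J_2\,\bigl(f(x)-f(x')\bigr)^2+C\eps_R\overline Z.
\end{align*}
Add these inequalities with the weights $\omega$ and $1-\omega$. On the Fourier side, the resulting quadratic form in $f$ has the symbol
\[
\omega\re\hat k(\xi)+2c(1-\omega)\int J_2(z)(1-\cos\xi\cdot z)\,dz.
\]
We have $\re\hat k\geq\beta/2$ in a neighborhood of the origin. Outside it, the last integral has a positive infimum, by \eqref{eq:J2} and the Riemann--Lebesgue lemma. Hence, for a small $\omega>0$, the symbol has a positive infimum on $\X$.

Therefore $Z_y'\leq-\delta Z_y+C\eps_R\overline Z$ with $\delta>0$ independent of $R$. Integration from $-\infty$ gives $\delta\overline Z\leq C\eps_R\overline Z$. So $\overline Z=0$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By Proposition~\ref{prop:bounded}, $u\leq M$ for some $M$. Let $t_n\to\infty$, $x_n\in t_n\C$, and $u_n(x,t):=u(x+x_n,t+t_n)$. It suffices to show that a subsequence of $u_n$ tends to $1$ locally uniformly.

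The function $u$ is bounded and Lipschitz in $t$, and $J,k\in L^1(\X)$. Hence the functions $A_n=J*u_n$ and $g_n=k*u_n$ are uniformly bounded and equicontinuous. Along a subsequence, they converge locally uniformly on $\X\times\R$ to some $A_\infty$ and $g_\infty$. By variation of constants,
\[
u_n(x,t)=O\bigl(e^{-m(t+t_n)}\bigr)+\int_{-t_n}^t\exp\Bigl(-\int_s^t\bigl(m+g_n(x,r)\bigr)dr\Bigr)A_n(x,s)\,ds.
\]
Since $m>0$ and $g_n\geq0$, the $u_n$ converge locally uniformly to the continuous function
\[
U(x,t)=\int_{-\infty}^t\exp\Bigl(-\int_s^t\bigl(m+g_\infty(x,r)\bigr)dr\Bigr)A_\infty(x,s)\,ds.
\]
By dominated convergence, $A_\infty=J*U$ and $g_\infty=k*U$. Thus $\partial_tU=HU$ on $\X\times\R$. Theorem~\ref{thm:pers}, applied to a compact neighborhood of $\C$ in $\Upsilon$, gives $\eps_*\leq U\leq M$. By Proposition~\ref{prop:liouville}, $U\equiv1$.
\end{proof}

\section{Optimality: proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

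As before, $\theta=1$ and $k=\beta a^-$. The linearization at $1$ is
\[
A\phi=J*\phi-\ka\phi-k*\phi.
\]

\begin{proof}[Proof of part 1]
Note that $\xi\neq0$. Let $Y$ be the Banach space of functions $f(\xi\cdot x)$, where $f$ is real, continuous and $2\pi$-periodic. Let $\|\cdot\|_2$ be the $L^2$-norm of $f$ over a period. For functions in $Y$, locally uniform convergence in any moving frame is equivalent to uniform convergence.

Equation \eqref{eq:log} is an ordinary differential equation in $Y$ with a polynomial right-hand side, so it can be solved locally in both time directions. Hence its time-$t$ map $Q_t$ is continuous and open on the set $Y_+$ of strictly positive functions.

Let $P$ be the orthogonal projection onto the Fourier modes $j\in\mathbb Z$ with $\sigma(j\xi)<0$. They are finitely many, since $\sigma\to\ka$ at infinity. Let $\nu>0$ be the least value of $|\sigma(j\xi)|$ among them. Fix $\eps\in(0,1)$ with $8\beta\eps\leq\nu$, and consider the closed set
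\[
\mathcal W:=\{f\in Y_+:\|Q_tf-1\|_\infty\leq\eps\text{ for all }t\geq0\}.
\]
For $f_1,f_2\in\mathcal W$, the difference $\phi=Q_tf_1-Q_tf_2$ satisfies $\|\partial_t\phi-A\phi\|_2\leq2\beta\eps\|\phi\|_2$. Put $\Delta=\|P\phi\|_2^2-\|\phi-P\phi\|_2^2$. As long as $\Delta\geq0$,
\[
\Delta'\geq2\nu\|P\phi\|_2^2-4\beta\eps\|\phi\|_2^2\geq\nu\|P\phi\|_2^2\geq\nu\Delta.
\]
Since $\phi$ is bounded, $\Delta(0)\leq0$. So $f_1-f_2$ is never a nonzero multiple of $\cos\xi\cdot x$, and $\mathcal W$ has empty interior.

It follows that the sets $Q_n^{-1}\mathcal W$, $n\in\N$, are nowhere dense in $Y_+$. Their union contains all initial data in $Y_+$ whose solutions converge to $1$. By Baire's theorem, it does not cover the open set $\{f\in Y:0<f<1\}$.
\end{proof}

\begin{proof}[Proof of part 2]
If $\re\widehat{a^-}(\xi)<0$, then $\sigma(\xi)<0$ when $a$ is a sufficiently narrow centered Gaussian.

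Next, let $c>2$, and let $a_0$ be a narrow centered Gaussian. With a unit vector $e_1$, put
\[
a^-(z)=\tfrac12\bigl(a_0(z-e_1)+a_0(z+e_1)\bigr),\qquad
\ka a=\frac\beta c\,a^-+\Bigl(\ka-\frac\beta c\Bigr)a_0.
\]
Then $\beta a^-\leq c\ka a$. As the variance of $a_0$ tends to zero, $\sigma(\pi e_1)\to2\beta/c-\beta<0$. In both cases part~1 applies.
\end{proof}

\begin{proof}[Proof of part 3]
We use a bifurcation from $\theta$, as in \cite{KT}, and choose the kernels so that it is subcritical. Let $d=1$. Let $a$ be the Cauchy density with $\hat a(\xi)=(9/10)^{|\xi|}$, and let $F$ be the Fej\'er density with $\hat F(\xi)=(1-2|\xi|)_+$. For $0<s<1/4$, the function
\[
a^-(x)=F(x)\bigl(1-2s\cos x-\tfrac12\cos2x\bigr)
\]
is an even probability density, and $k=a^-$. Its Fourier transform equals $1$, $-s$, $-1/4$ at the points $0,1,2$. It vanishes at all other nonnegative multiples of $1/2$ and is affine between consecutive ones. So $\sigma$ is concave between these points, and
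\[
\sigma(0)=1,\qquad\sigma(1)=\tfrac15-s,\qquad\sigma(2)=\tfrac{13}{100}.
\]
At the other points $\sigma\geq2(1-\sqrt{9/10})$. Hence $\inf\sigma>0$ for $s<1/5$.

Stationary solutions $u=1+\phi$ satisfy $A\phi=\phi\,(k*\phi)$. Consider this equation in the space of even continuous $2\pi$-periodic functions. There $A+2$ is compact, and $A\cos jx=-\sigma(j)\cos jx$. At $s=1/5$, the kernel of $A$ is spanned by $\cos x$. The range of $A$ has codimension one and does not contain $(\partial_sA)\cos x=\cos x$. These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}. It provides a smooth curve of solutions
\[
s=s(\eps),\quad s(0)=\tfrac15,\qquad \phi=\eps\cos x+\eps^2\phi_2+O(\eps^3),
\]
where $\phi-\eps\cos x$ is orthogonal to $\cos x$. The terms of order $\eps^2$ give $s'(0)=0$ and $A\phi_2=-\frac1{10}(1+\cos2x)$. Thus $\phi_2=\frac1{10}+\frac{10}{13}\cos2x$. Comparing the coefficients of $\cos x$, we find
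\[
s-\frac15=\eps^2\Bigl[\frac1{10}\Bigl(1-\frac15\Bigr)-\frac5{13}\Bigl(\frac14+\frac15\Bigr)\Bigr]+O(\eps^3)
=-\frac{121}{1300}\,\eps^2+O(\eps^3).
\]
For small $\eps\neq0$ we have $s<1/5$, and $1+\phi$ is positive and nonconstant.

For $d\geq2$, multiply both kernels by a centered Gaussian density $\Gamma$ in the remaining variables. The same stationary solution works, and the new rate is $2(1-\hat\Gamma)+\hat\Gamma\sigma\geq\min\{2,\inf\sigma\}>0$.
\end{proof}

\end{document}
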